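\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\res}[1]{\overline{#1}}
\newcommand{\roi}{\mathcal{O}_F}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\CG}{\mathbb{C}(\Gamma)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\diag}{diag}

\title{Fubini's theorem and linear change of variables on a valuation
field over a local field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Morrow's theorem on repeated integrals and linear
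changes of variable over a valuation field whose residue field is a local
field. The proof is one induction on the dimension, and the inductive step is
one step of Gaussian elimination over the valuation ring.
\end{abstract}

\subsection*{Introduction}

This note concerns integration in several variables over a valuation field $F$
whose residue field $\res F$ is a local field. A translation-invariant integral
on higher dimensional local fields was introduced by Fesenko
\cite{Fesenko1,Fesenko2}, and Morrow \cite{Morrow1} recast and generalised it by
lifting functions from $\res F$. The main theorem of \cite{Morrow2} states that
lifted functions on $F^n$ can be integrated in any order of the variables, even
after an invertible affine substitution, and that such a substitution changes
the integral by the usual determinant factor. The model-theoretic integration of
Hrushovski and Kazhdan \cite{HK} has results of this type for definable
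functions in residue characteristic zero.

Morrow's theorem yields an invariant integral on general linear groups over $F$,
which is used in recent work of Ma \cite{Ma} and of Ma and Zhu \cite{MaZhu1} on
representation theory. Other constructions of measures on algebraic groups over
higher local fields are due to Kim and Lee \cite{KimLee}, Waller \cite{Waller},
Mori \cite{Mori}, and Ma and Zhu \cite{MaZhu2}. We know of no proof of the
theorem in its full generality besides the original one.

Let us describe the difficulty and the simplification. Write $g^0$ for the lift
to $F^n$ of a suitable function $g$ on $\res F^n$. One must show, for
$\tau\in\GL_n(F)$, $a\in F^n$ and every order of integration, that
\[
\int^F\!\!\cdots\!\int^F g^0(\tau x+a)\,dx
   =\abs{\det\tau}^{-1}\int_{\res F^n}g(u)\,du. \tag{$\ast$}
\]
The one-variable theory does not apply directly, because a variable $x_r$ may
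occur in several arguments of $g^0$, with coefficients of different valuations.
In \cite{Morrow2} the Iwasawa decomposition reduces the problem to a unipotent
triangular matrix. That matrix suits one order of integration, and the remaining
orders account for most of the proof: a case analysis in two variables and a
refinement of it (lemmas 3.7 and 3.8 there), an induction for matrices with one
non-trivial column (lemma 3.9), and a second induction resting on a further
factorisation (proposition 3.10).

We choose the variable first and reduce the matrix afterwards. Row operations
over the valuation ring can be absorbed into $g$, and a pivot of least valuation
in column $r$ removes $x_r$ from every argument but one. Integrating over $x_r$
then gives a constant times a function of the same form in $n-1$ variables. This
works identically for every $r$, so $(\ast)$ follows by induction. Neither the
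Iwasawa decomposition nor any of the four results just listed is needed.

The ingredients themselves are not new. The pivot step is the familiar one from
Gaussian elimination and from proofs of the Iwasawa decomposition. That lifting
commutes with invertible integral matrices and with partial integration is
observed in the proofs of lemma 3.6 and proposition 2.8 of \cite{Morrow2}. Our
contribution is to combine these facts afresh for each variable.

The first two sections set up the integral on $F$ and repeated integrals. The
third contains the whole of the new proof, and the fourth recalls the
application to general linear groups. The only results assumed are classical:
the basic properties of Haar measure on $\res F^n$, including Fubini's theorem
and linear change of variables.

\subsection*{Notation}

The hypotheses are those of \cite{Morrow2}. Thus $\nu:F^\times\to\Gamma$ is a
valuation with values in an arbitrary totally ordered abelian group, split by a
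homomorphism $t:\Gamma\to F^\times$. Its valuation ring is $\roi$, and a bar
denotes reduction of scalars, vectors or matrices to the residue field $\res F$.
The latter is a non-discrete locally compact field, of any characteristic and
possibly archimedean. It carries a fixed Haar measure, $\res F^n$ carries the
product measure, and $\abs{\cdot}$ on $\res F$ is normalised by
$d(cu)=\abs c\,du$.

The complex group algebra of $\Gamma$ has basis $X^\g$ ($\g\in\Gamma$) and field
of fractions $\CG$. For $\lambda=e\,t(\g)$ with $e\in\roi^\times$, put
$\abs\lambda=\abs{\res e}\,X^\g$. This defines a homomorphism
$F^\times\to\CG^\times$ with $\abs{-1}=1$.

For a complex-valued function $g$ on $\res F^n$, define $g^0$ on $F^n$ by
\[
g^0(x)=\begin{cases} g(\res x)&\text{if }x\in\roi^n,\\
0&\text{otherwise.}\end{cases}
\]
The \emph{lift of $g$ at} $a\in F^n$, $\g\in\Gamma^n$ is
$g^{a,\g}(x)=g^0(D(x-a))$, where $D=\diag(t(-\g_1),\dots,t(-\g_n))$.

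\section{The integral in one variable}

This section is taken from \cite{Morrow1}. The integral is needed even to state
the main theorem, and we include Morrow's construction only so that the note is
self-contained.

\begin{definition}
A $\CG$-valued function on $F$ is \emph{integrable} if it lies in the $\CG$-span
$\calL(F)$ of the lifts $g^{a,\g}$, where $g$ is Haar integrable on $\res F$,
$a\in F$ and $\g\in\Gamma$.
\end{definition}

\begin{proposition}[Morrow]\label{prop:one}
There is a unique $\CG$-linear functional $\int^F$ on $\calL(F)$ sending each
$g^{a,\g}$ to $X^\g\int g$. If $g$ is Haar integrable, $\lambda\in F^\times$ and
$\beta\in F$, then $z\mapsto g^0(\lambda z+\beta)$ is integrable, and
\begin{equation}\label{eq:one}
\int^F g^0(\lambda z+\beta)\,dz=\abs\lambda^{-1}\int_{\res F}g(u)\,du.
\end{equation}
\end{proposition}

\begin{proof}
For the first claim we must show that a relation
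$\sum_i c_i\,g_i^{a_i,\g_i}=0$ implies $\sum_i c_iX^{\g_i}\int g_i=0$.
Expanding the $c_i$ in a complex basis of $\CG$ and absorbing complex scalars
into the $g_i$, we may take all $c_i=1$. The set $J_i=a_i+t(\g_i)\roi$
determines $\g_i$, and moving $a_i$ within $J_i$ only translates $g_i$. So we
may merge terms until the $J_i$ are distinct. Choose $i$ with $\g_i$ maximal.
Every other term is constant on $J_i$: it vanishes there if $\g_j=\g_i$, and it
is invariant under translation by $t(\g_i)\roi$ if $\g_j<\g_i$. Hence $g_i$ is
constant, and so zero, as $\res F$ has infinite measure. Repeating this shows
that every $g_i$ is zero.

If $\lambda=e\,t(\g)$ with $e\in\roi^\times$, then
$z\mapsto g^0(\lambda z+\beta)$ is the lift of $u\mapsto g(\res e\,u)$ at
$-\beta/\lambda$, $-\g$. This gives \eqref{eq:one}.
\end{proof}

\section{Repeated integrals}

We next recall the definitions of \cite{Morrow2}, which express that a function
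can be integrated in every order with the same result.

\begin{definition}\label{def:fubini}
A $\CG$-valued function on $F$ is \emph{Fubini} if it is integrable, and its
\emph{repeated integral} is then its integral. For $n>1$, a $\CG$-valued
function $f$ on $F^n$ is \emph{Fubini}, with \emph{repeated integral}
$\int^{F^n}f(x)\,dx=I$, if for each $r=1,\dots,n$:
\begin{enumerate}
\item[(i)] $x_r\mapsto f(x)$ is integrable for all values of the other
variables;
\item[(ii)] $\int^Ff(x)\,dx_r$ is a Fubini function of the other $n-1$
variables, with repeated integral $I$.
\end{enumerate}
\end{definition}

Since $\int^F$ is linear, the Fubini functions form a $\CG$-space on which the
repeated integral is linear.

\begin{definition}\label{def:residue}
A complex-valued function $g$ on $\res F^n$ is \emph{Fubini} if it is Haar
integrable and, when $n>1$, the following holds for each $r$: the function
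$u_r\mapsto g(u)$ is Haar integrable for all values of the other variables, and
$\int g(u)\,du_r$ is Fubini on $\res F^{n-1}$. It is \emph{GL-Fubini} if
$g\circ B$ is Fubini for every $B\in\GL_n(\res F)$.
\end{definition}

Here all orders of integration give $\int g$, by the classical Fubini theorem.
Examples of GL-Fubini functions are Schwartz--Bruhat functions and continuous
functions of compact support.

\section{Linear change of variables}

We can now state and prove the main theorem, which is
\cite[theorem 3.4]{Morrow2}.

\begin{definition}
$\calL(F^n,\GL_n)$ denotes the $\CG$-span of the functions $g^{a,\g}\circ\tau$,
where $g$ is GL-Fubini on $\res F^n$, $a\in F^n$, $\g\in\Gamma^n$ and
$\tau\in\GL_n(F)$.
\end{definition}

\begin{theorem}[Morrow]\label{thm:main}
Let $f\in\calL(F^n,\GL_n)$. Then $f$ is Fubini. Moreover, for all $a\in F^n$ and
$\tau\in\GL_n(F)$, the function $x\mapsto f(\tau x+a)$ lies in
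$\calL(F^n,\GL_n)$, and
\[
\int^{F^n}f(\tau x+a)\,dx=\abs{\det\tau}^{-1}\int^{F^n}f(x)\,dx.
\]
\end{theorem}

We begin by integrating over a variable which occurs in only one argument.

\begin{lemma}\label{lem:last}
Let $h$ be GL-Fubini on $\res F^n$, where $n>1$, and put
$k(u)=\int_{\res F}h(u,v)\,dv$ for $u\in\res F^{n-1}$. Then $k$ is GL-Fubini and
$\int k=\int h$. For $y\in F^{n-1}$, $\lambda\in F^\times$ and $\beta\in F$, the
function $z\mapsto h^0(y,\lambda z+\beta)$ is integrable on $F$, with
\[
\int^F h^0(y,\lambda z+\beta)\,dz=\abs\lambda^{-1}k^0(y).
\]
\end{lemma}

\begin{proof}
For $B\in\GL_{n-1}(\res F)$, the function $k\circ B$ is the integral over the
last variable of the Fubini function $h\circ\diag(B,1)$, so it is Fubini by
definition \ref{def:residue}. The classical Fubini theorem gives
$\int k=\int h$.

If $y\notin\roi^{n-1}$, then the integrand and $k^0(y)$ both vanish. If
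$y\in\roi^{n-1}$, apply \eqref{eq:one} to the Haar integrable function
$v\mapsto h(\res y,v)$.
\end{proof}

One pivot brings any given variable into this position.

\begin{proposition}\label{prop:key}
Let $g$ be GL-Fubini on $\res F^n$, $\tau\in\GL_n(F)$ and $a\in F^n$. Then
$f(x)=g^0(\tau x+a)$ is Fubini on $F^n$, with repeated integral
$\abs{\det\tau}^{-1}\int g$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being \eqref{eq:one}. Let $n>1$, fix any
$r\in\{1,\dots,n\}$, and write $x'\in F^{n-1}$ for $x$ with $x_r$ omitted.

Let $c$ be column $r$ of $\tau$, and let $\lambda=c_i$ have least valuation
among its non-zero entries. Let $A$ be the matrix whose columns are the standard
basis vectors $e_j$ ($j\ne i$), followed by $\lambda^{-1}c$. The vector
$\lambda^{-1}c$ lies in $\roi^n$ and has $1$ in position $i$, so $A$ has entries
in $\roi$ and determinant $\pm1$. Hence $A\roi^n=\roi^n$, and therefore
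\[
g^0\circ A=h^0,\qquad\text{where }h=g\circ\res A.
\]
The function $h$ is GL-Fubini, and $\int h=\int g$ because $\det\res A=\pm1$.

Column $r$ of $A^{-1}\tau$ is $A^{-1}c=\lambda e_n$. So $x_r$ occurs only in the
last coordinate of $A^{-1}(\tau x+a)$, and
\[
f(x)=h^0\bigl(A^{-1}(\tau x+a)\bigr)
    =h^0\bigl(\sigma x'+b,\ \lambda x_r+\beta(x')\bigr).
\]
Here $\sigma$ is $A^{-1}\tau$ with row $n$ and column $r$ deleted,
$b\in F^{n-1}$ is constant, and $\beta:F^{n-1}\to F$ is affine. Expanding
$\det(A^{-1}\tau)$ along column $r$ gives $\det\tau=\pm\lambda\det\sigma$; in
particular $\sigma$ is invertible.

By lemma \ref{lem:last}, $x_r\mapsto f(x)$ is integrable for every $x'$, and
\begin{equation}\label{eq:step}
\int^Ff(x)\,dx_r=\abs\lambda^{-1}\,k^0(\sigma x'+b),
\end{equation}
where $k$ is GL-Fubini on $\res F^{n-1}$ and $\int k=\int g$. By the inductive
hypothesis this is a Fubini function of $x'$, with repeated integral
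\[
\abs\lambda^{-1}\abs{\det\sigma}^{-1}\int k=\abs{\det\tau}^{-1}\int g.
\]
This value is the same for every $r$, as definition \ref{def:fubini} requires.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By the definition of a lift, the functions spanning $\calL(F^n,\GL_n)$ are
exactly those of the form $f(x)=g^0(\sigma x+b)$, with $g$ GL-Fubini,
$\sigma\in\GL_n(F)$ and $b\in F^n$. By linearity it is enough to treat such an
$f$. Then $f(\tau x+a)=g^0(\sigma\tau x+\sigma a+b)$ has the same form. By
proposition \ref{prop:key} both functions are Fubini, and their repeated
integrals are $\abs{\det\sigma}^{-1}\int g$ and
$\abs{\det\tau}^{-1}\abs{\det\sigma}^{-1}\int g$ respectively.
\end{proof}

\begin{example}
Take $g^0(x+\alpha y,y)$ with $\nu(\alpha)<0$, to be integrated first over $y$.
The pivot is $\alpha$, and the elimination step amounts to the identity
\[
g^0(x+\alpha y,\,y)=g^0(x+\alpha y,\,-\alpha^{-1}x).
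\]
On the right, integration over $y$ contributes a factor $\abs\alpha^{-1}$ and
integration over $x$ then contributes $\abs\alpha$, leaving $\int g$.
\end{example}

\begin{remark}
Proposition 3.11 of \cite{Morrow2} shows also that the spanning functions are
\emph{strongly} Fubini: each one-variable integrand met in a repeated integral
is a single lift times a power of $X$. Our induction gives this too. Indeed, the
integrand in lemma \ref{lem:last} is a single lift, by the end of the proof of
proposition \ref{prop:one}, and the factor $\abs\lambda^{-1}$ in \eqref{eq:step}
is a real number times a power of $X$.
\end{remark}

\section{The invariant integral on $\GL_N(F)$}

We finish by recalling how the theorem is applied in
\cite[section 4]{Morrow2}. Suppose that $\Gamma\ne0$, since otherwise
$F=\res F$ is locally compact. Identify $N\times N$ matrices with $F^n$, where
$n=N^2$, through their entries.

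\begin{definition}
A function $\phi:\GL_N(F)\to\CG$ is \emph{integrable} if
$x\mapsto\phi(x)\abs{\det x}^{-N}$ is the restriction of some
$f\in\calL(F^n,\GL_n)$. Its \emph{integral} is then $\int^{F^n}f(x)\,dx$.
\end{definition}

The extension $f$ is unique. For a fixed matrix $x$ we have
$f(x+\varepsilon I_N)=f(x)$ once $\nu(\varepsilon)$ is large enough, since this
holds for each spanning function; and $x+\varepsilon I_N$ is invertible for all
but finitely many $\varepsilon$.

\begin{proposition}[Morrow]
If $\phi$ is integrable on $\GL_N(F)$ and $s\in\GL_N(F)$, then
$x\mapsto\phi(sx)$ and $x\mapsto\phi(xs)$ are integrable, with the same integral
as $\phi$.
\end{proposition}

\begin{proof}
The function $\phi(sx)\abs{\det x}^{-N}$ is the restriction of
$\abs{\det s}^Nf(sx)$. The linear map $x\mapsto sx$ acts by $s$ on each of the
$N$ columns, so it has determinant $(\det s)^N$, and theorem \ref{thm:main}
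gives the claim. For $x\mapsto xs$, use rows in place of columns.
\end{proof}

\end{document}
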